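\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Leave-One-Out Proof of the Sharp Hellinger Risk Bound\\
for the Gaussian NPMLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Li recently showed that the unconstrained nonparametric maximum
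likelihood estimator of a Gaussian location mixture on $\R^d$ has squared
Hellinger risk $O((\log n)^d/n)$ when the mixing distribution has
sub-Gaussian coordinates. We give a short elementary proof of their
theorem. It covers all dimensions, all tail parameters and all measurable
maximizers, and it yields an explicit constant.

The main step is a deterministic inequality for maximum likelihood in a
convex model. Delete one observation at a time and record the relative
changes in the fitted values in a matrix. The first-order conditions imply
that the squared Frobenius norm of this matrix is at most four times its
trace. The trace, which controls the risk, is therefore at most a constant
multiple of the approximate rank. For Gaussian mixtures, one Taylor
expansion bounds that rank. The proof uses no entropy bound, chaining
argument or empirical process theorem.
\end{abstract}

\noindent\textit{MSC:} Primary 62G07; secondary 62G05.\\
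\textit{Keywords:} Gaussian location mixtures, nonparametric maximum
likelihood, Hellinger distance, leave-one-out stability, approximate rank.

\section{Introduction}\label{sec:intro}
Denote the standard Gaussian density on $\R^d$ by $\phi_d$, and the set of
Borel probability measures on $\R^d$, with its weak topology, by
$\mathcal P(\R^d)$. Each $G\in\mathcal P(\R^d)$ defines a mixture density
\[
 f_G(x)=\int_{\R^d}\phi_d(x-\theta)\,dG(\theta).
\]
The problem is to estimate $f_G$ from an i.i.d.\ sample $X_1,\ldots,X_n$,
with loss
\[
 H^2(f,g)=\int(\sqrt f-\sqrt g)^2=2-2\int\sqrt{fg}.
\]
A nonparametric maximum likelihood estimator (NPMLE) is a measurable
function $\widehat G_n$ of the sample such that
\begin{equation}\label{eq:mle}
 \widehat G_n\in\argmax_{Q\in\mathcal P(\R^d)}\sum_{i=1}^n\log f_Q(X_i).
\end{equation}
Given $\sigma>0$, we say that $G\in\mathcal S_d(\sigma)$ if $G$ has a mean
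$a$, which may be any point of $\R^d$, and
\begin{equation}\label{eq:tail}
 G\{|\theta_\ell-a_\ell|>t\}\leq2e^{-t^2/(2\sigma^2)}
 \qquad\text{for all }t>0\text{ and }1\leq\ell\leq d.
\end{equation}

For such mixing laws, the results of \citet{Zhang2009} for $d=1$ and of
\citet{SG2020} for general $d$ bound the risk of the NPMLE by a multiple
of $(\log n)^{d+1}/n$. This exceeds the minimax lower bound of
\citet{KG2022} by a factor of $\log n$. \citet{HM2026} removed that factor
for $d=1$, and \citet[Theorem~1.1]{WL2026} removed it in every dimension.
We give a new proof of the latter result.

\begin{theorem}[Wang and Li]\label{thm:main}
Let $d\geq1$, $\sigma>0$ and $n\geq2$. Every NPMLE $\widehat G_n$ satisfies
\begin{equation}\label{eq:main}
 \sup_{G\in\mathcal S_d(\sigma)}
 \E_{f_G^{\otimes n}}H^2(f_{\widehat G_n},f_G)
 \leq C_{d,\sigma}\min\left\{1,\frac{(\log n)^d}{n}\right\},
\end{equation}
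with a finite constant $C_{d,\sigma}$ determined by $d$ and $\sigma$.
\end{theorem}

Our proof gives $C_{d,\sigma}=48\,(132\,d\max\{1,\sigma^2\})^d$. The rate
in \eqref{eq:main} is known to be optimal
\citep{KG2022,WL2026}, in the following sense.

\begin{corollary}\label{cor:minimax}
Let $d\geq1$ and $\sigma>0$. For some $c_{d,\sigma}>0$ and all large $n$,
\[
 c_{d,\sigma}\frac{(\log n)^d}{n}
 \leq\inf_{\widetilde f_n}\sup_{G\in\mathcal S_d(\sigma)}
 \E_{f_G^{\otimes n}}H^2(\widetilde f_n,f_G)
 \leq C_{d,\sigma}\frac{(\log n)^d}{n},
\]
where $\widetilde f_n$ ranges over all density estimators, and every NPMLE
achieves the upper bound. This remains true for the smaller class in which
the tail bound \eqref{eq:tail} is required of $\langle u,\theta-a\rangle$
for every unit vector $u$. For $\sigma\geq1$, one may take
$c_{d,\sigma}=c_{d,1}$.
\end{corollary}

Sections~\ref{sec:loo}--\ref{sec:risk} prove Theorem~\ref{thm:main} from
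first principles. For completeness, Appendix~\ref{sec:lower} gives a short
version of the known argument for the lower bound. The appendix plays no
part in the proof of the theorem.

\subsection{Outline of the proof and relation to earlier work}
\citet{WL2026}, building on \citet{HM2026}, deduce \eqref{eq:main} from a
sharp bound on local bracketing entropy. They first bracket balls of
polynomials, using the volume of a complex Veronese cone, the monotonicity
formula for minimal submanifolds, and a Gaussian small-ball estimate
proved by chaining. They transfer these brackets to mixtures, apply a
general risk theorem for maximum likelihood, and finish by truncating the
mixing law.

We replace all of these steps by a comparison of finitely many maximizers.
Take $n+1$ observations. Let $g$ be the density fitted to all of them, and
let $f_i$ be the density fitted without $X_i$. Consider the matrix
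\[
 B_{ij}=1-\frac{f_i(X_j)}{g(X_j)}.
\]
Adding the first-order conditions for $g$ and $f_i$ gives
$\norm{B}_F^2\leq4\tr B$, where $\norm{\cdot}_F$ is the Frobenius norm.
Every square matrix satisfies $(\tr B)^2\leq\rank(B)\norm{B}_F^2$, so
\[
 \tr B\leq4\rank(B).
\]
Up to a constant, this bound survives if the rank is that of a matrix
within $1/(n+1)$ of $B$ in each entry. On a ball of radius
$O(\sqrt{\log n})$, all Gaussian mixture densities are very close to
polynomials of degree $O(\log n)$, which gives an approximate rank of
order $(\log n)^d$. Finally, since $X_i$ is independent of $f_i$, the
arithmetic--geometric mean inequality bounds the risk by
$3\,\E\tr B/(n+1)$.

Several ingredients have a history. The first-order condition for mixture
likelihoods is classical \citep{Lindsay1983}, as is the resulting lower
bound of order $1/n$ on the fitted values; see \citet{JZ2009}. Polynomial
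approximation of the Gaussian kernel underlies the entropy bounds of
\citet{GV2001}, \citet{Zhang2009} and \citet{SG2020}. For mixing laws on a
fixed compact set, \citet{Jiang2026} observes that fitted vectors, divided
by the maximum likelihood fit, lie near a subspace of low dimension. That
paper uses this to count the atoms of a randomly reweighted NPMLE, and
bounds the Hellinger loss separately by a covering argument. The
inequality between trace, rank and Frobenius norm is a standard tool in
combinatorics; see \citet{Alon2009}.

Bounding risk by the effect of deleting one observation is the stability
method of learning theory \citep{BE2002}. The arguments closest to ours
are those of \citet{KL2015} and \citet{GS2016}, who obtain rates of order
dimension over sample size for exp-concave losses, and of \citet{AG2018},
who use an effective dimension. Their bounds depend on Lipschitz or
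smoothness constants of the loss, and these are infinite for the
logarithmic loss on $(0,\infty)$. \citet{MG2022} treat the logarithmic loss by a related method,
but for an improper estimator. What allows us to treat the maximizer
itself is that the first-order conditions already bound $f_i(X_j)/g(X_j)$
from above, and that Hellinger loss requires no bound from below.

The argument concerns the expected loss of exact maximizers, as does
Theorem~\ref{thm:main}. It does not recover the bracketing estimates of
\citet{HM2026} and \citet{WL2026}, which are of independent interest.

\section{Leave-one-out stability via a trace inequality}\label{sec:loo}

Nothing in this section is random. Let $\mathcal F$ be a convex class of
strictly positive functions on a set, and let $x_1,\ldots,x_m$ be points
of that set, where $m\geq2$. Suppose that we are given maximizers
\begin{equation}\label{eq:fits}
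 g\in\argmax_{f\in\mathcal F}\sum_{j=1}^m\log f(x_j),
 \qquad
 f_i\in\argmax_{f\in\mathcal F}\sum_{j\neq i}\log f(x_j),
 \quad1\leq i\leq m.
\end{equation}
Define $m\times m$ matrices $A$ and $B$ by
\begin{equation}\label{eq:matrices}
 A_{ij}=\frac{f_i(x_j)}{g(x_j)},\qquad B_{ij}=1-A_{ij}.
\end{equation}

\begin{theorem}[Leave-one-out inequality]\label{thm:loo}
Let $r\geq1$. Suppose that some real matrix $L$ of rank at most $r$
satisfies $\max_{i,j}|B_{ij}-L_{ij}|\leq1/m$. Then, for every
$f_0\in\mathcal F$,
\begin{equation}\label{eq:loo}
 \sum_{i=1}^m\left(2-2\sqrt{\frac{f_i(x_i)}{f_0(x_i)}}\right)
 \leq3\tr B\leq24r.
\end{equation}
\end{theorem}

We use \eqref{eq:fits} only through its first-order conditions. For
$f\in\mathcal F$ and $0\leq\varepsilon\leq1$, the function
$(1-\varepsilon)g+\varepsilon f$ belongs to $\mathcal F$, so its log
likelihood has a nonpositive right derivative at $\varepsilon=0$. The same
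reasoning applies to $f_i$. Hence
\begin{equation}\label{eq:foc}
 \sum_{j=1}^m\frac{f(x_j)}{g(x_j)}\leq m,
 \qquad
 \sum_{j\neq i}\frac{f(x_j)}{f_i(x_j)}\leq m-1
 \qquad\text{for all }f\in\mathcal F.
\end{equation}

\begin{lemma}[The diagonal controls the matrix]\label{lem:diagonal}
We have $0<A_{ii}\leq1$ for every $i$, and $\norm{B}_F^2\leq4\tr B$.
\end{lemma}

\begin{proof}
Fix $i$. Take $f=f_i$ in the first inequality of \eqref{eq:foc} and $f=g$
in the second. Adding them gives
\[
 \sum_{j\neq i}\frac{B_{ij}^2}{A_{ij}}
 =\sum_{j\neq i}\left(A_{ij}+\frac1{A_{ij}}-2\right)
 \leq(m-A_{ii})+(m-1)-2(m-1)=B_{ii}.
\]
The summands are nonnegative and $A_{ii}>0$, so $0\leq B_{ii}<1$. Each
summand is then less than $1$, which forces $A_{ij}<3$. Therefore
\[
 \sum_{j=1}^mB_{ij}^2\leq B_{ii}^2+3B_{ii}\leq4B_{ii}.
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loo}]
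Write $t=\tr B\geq0$ and $u_i=f_0(x_i)/g(x_i)$. The
arithmetic--geometric mean inequality for three numbers, followed by
$A_{ii}\leq1$, gives
\[
 2\sqrt{\frac{f_i(x_i)}{f_0(x_i)}}+u_i
 =\sqrt{\frac{A_{ii}}{u_i}}+\sqrt{\frac{A_{ii}}{u_i}}+u_i
 \geq3A_{ii}^{1/3}\geq3A_{ii}.
\]
Sum over $i$. Since $\sum_iA_{ii}=m-t$, and $\sum_iu_i\leq m$ by
\eqref{eq:foc}, we obtain the first inequality in \eqref{eq:loo}.

Let $P$ be the orthogonal projection onto the column space of $L$. By
Cauchy--Schwarz,
\[
 \tr L=\tr(PL)\leq\norm{P}_F\norm{L}_F\leq\sqrt r\norm{L}_F.
\]
The entrywise bound on $B-L$ gives $\tr(B-L)\leq1$ and
$\norm{B-L}_F\leq1$. Lemma~\ref{lem:diagonal} then gives
$\norm{L}_F\leq2\sqrt t+1$, so
\[
 t\leq2\sqrt{rt}+\sqrt r+1\leq\left(\frac t2+2r\right)+2r.
\]
Thus $t\leq8r$, which is the second inequality in \eqref{eq:loo}.
\end{proof}

\section{Approximate rank of Gaussian likelihood ratios}\label{sec:rank}

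Now take $\mathcal F=\{f_Q:Q\in\mathcal P(\R^d)\}$, which is a convex class
of strictly positive functions. The maximizers in \eqref{eq:fits} exist
for all $x_1,\ldots,x_m\in\R^d$. Indeed, the vectors
$(\phi_d(x_j-\theta))_j$ for $\theta\in\R^d$, together with $0$, form a
compact set. Its convex hull is compact and contains every vector
$(f_Q(x_j))_j$. A convex combination that maximizes the product of the
coordinates gives no weight to $0$, since otherwise it could be scaled up.
It therefore comes from a mixing law.

\begin{proposition}[Approximate rank]\label{prop:rank}
Let $a\in\R^d$, and let $k\geq3\log m$ be an integer. For all
$x_1,\ldots,x_m\in\R^d$ and all maximizers in \eqref{eq:fits}, there is a
matrix $L$ with $\max_{i,j}|B_{ij}-L_{ij}|\leq1/m$ and
\[
 \rank(L)\leq(2k)^d+\#\{j:\norm{x_j-a}_2^2>k/4\}.
\]
\end{proposition}

\begin{proof}
Set $K=\{x:\norm{x-a}_2^2\leq k/4\}$. Given $Q\in\mathcal P(\R^d)$, let
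$\Theta\sim Q$ and $Z\sim N(0,I_d)$ be independent. Since
$\E\cos\langle Z,y\rangle=e^{-\norm{y}_2^2/2}$,
\[
 f_Q(x)=\phi_d(0)\,
 \E\cos\bigl(\langle Z,a-\Theta\rangle+\langle Z,x-a\rangle\bigr).
\]
Replace the cosine by its Taylor polynomial of degree $2k-1$ at the point
$\langle Z,a-\Theta\rangle$. All derivatives of the cosine are bounded by
$1$. So the result is a well-defined polynomial $p_Q(x)$ of total degree
less than $2k$, and for $x\in K$,
\begin{equation}\label{eq:taylor}
 \frac{|f_Q(x)-p_Q(x)|}{\phi_d(0)}
 \leq\frac{\E\langle Z,x-a\rangle^{2k}}{(2k)!}
 =\frac{\norm{x-a}_2^{2k}}{2^k\,k!}
 \leq\left(\frac e8\right)^k\leq e^{-k}.
\end{equation}
Here we used $k!\geq(k/e)^k$ and $e^2<8$. Applying \eqref{eq:taylor} to
$g$ and to $f_i$, we find polynomials $p_1,\ldots,p_m$ of total degree
less than $2k$ with
\[
 |g-f_i-p_i|\leq2\phi_d(0)e^{-k}\qquad\text{on }K.
\]

Next, take $f=\phi_d(\cdot-x_j)$ in the first inequality of
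\eqref{eq:foc} and keep only the $j$th term. This gives
$g(x_j)\geq\phi_d(0)/m$. Define
\[
 L_{ij}=
 \begin{cases}
  p_i(x_j)/g(x_j),&x_j\in K,\\
  B_{ij},&x_j\notin K.
 \end{cases}
\]
Since $B_{ij}=(g-f_i)(x_j)/g(x_j)$, we have
$|B_{ij}-L_{ij}|\leq2me^{-k}\leq2/m^2\leq1/m$.

The polynomials $p_i$ lie in a linear space of dimension at most $(2k)^d$.
Hence the submatrix of $L$ formed by the columns with $x_j\in K$ has row
rank at most $(2k)^d$. Each remaining column increases the rank by at most
one.
\end{proof}

\section{Hellinger risk and sub-Gaussian tails}\label{sec:risk}

\begin{theorem}[Risk for an arbitrary mixing law]\label{thm:risk}
Let $G\in\mathcal P(\R^d)$, $a\in\R^d$ and $n\geq2$, and let
$k\geq3\log(n+1)$ be an integer. Every NPMLE satisfies
\begin{equation}\label{eq:risk}
 \E_{f_G^{\otimes n}}H^2(f_{\widehat G_n},f_G)
 \leq24\left(\frac{(2k)^d}{n+1}
 +\Pp\bigl\{\norm{X_1-a}_2^2>k/4\bigr\}\right).
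\end{equation}
\end{theorem}

\begin{proof}
Set $m=n+1$ and draw $X_1,\ldots,X_m$ independently from $f_G$. Let $f_i$
be the mixture density obtained by applying the given map $\widehat G_n$
to $(X_j)_{j\neq i}$, listed in increasing order of $j$. For each
realization of the sample, choose any full-sample maximizer $g$.
Proposition~\ref{prop:rank} and Theorem~\ref{thm:loo} with $f_0=f_G$ give
\begin{equation}\label{eq:pointwise}
 \sum_{i=1}^m\left(2-2\sqrt{\frac{f_i(X_i)}{f_G(X_i)}}\right)
 \leq24\Bigl((2k)^d+\#\{j:\norm{X_j-a}_2^2>k/4\}\Bigr).
\end{equation}
This inequality does not involve $g$. Its terms are measurable because
$\widehat G_n$ is measurable and $(Q,x)\mapsto f_Q(x)$ is continuous.

The density $f_i$ is independent of $X_i$ and has the same law as
$f_{\widehat G_n}$. Integrating over $X_i$ first, we get
\[
 \E\left(2-2\sqrt{\frac{f_i(X_i)}{f_G(X_i)}}\right)
 =\E\left(2-2\int\sqrt{f_if_G}\right)
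 =\E H^2(f_{\widehat G_n},f_G).
\]
Take expectations in \eqref{eq:pointwise} and divide by $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\mathcal S_d(\sigma)$ have mean $a$. Set
\[
 v=\max\{1,\sigma^2\},\qquad
 k=\lceil32dv\log(n+1)\rceil,\qquad
 t=\sqrt{k/(16d)}.
\]
Write $X_1=\Theta+Z$ with $\Theta\sim G$ and $Z\sim N(0,I_d)$. If every
coordinate of $\Theta-a$ and of $Z$ lies in $[-t,t]$, then
$\norm{X_1-a}_2^2\leq4dt^2=k/4$. By \eqref{eq:tail} and the Gaussian tail
bound,
\[
 \Pp\bigl\{\norm{X_1-a}_2^2>k/4\bigr\}
 \leq4d\,e^{-t^2/(2v)}\leq\frac{4d}{n+1}\leq\frac{(2k)^d}{n+1}.
\]
For $n\geq2$ we have $1\leq\log(n+1)\leq2\log n$, so $2k\leq132dv\log n$.
Theorem~\ref{thm:risk} now gives
\[
 \E_{f_G^{\otimes n}}H^2(f_{\widehat G_n},f_G)
 \leq48\,(132dv)^d\,\frac{(\log n)^d}{n}.
\]
Together with $H^2\leq2$, this is \eqref{eq:main}.
\end{proof}

\appendix
\section{The minimax lower bound}\label{sec:lower}

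We prove the lower bound in Corollary~\ref{cor:minimax}. The scheme is
that of \citet{KG2022}: perturb a Gaussian mixing law in Hermite
directions and apply Assouad's lemma. The choice of baseline and the check
of the tail condition follow \citet[Appendix~A]{WL2026}. We shorten the
computation by using truncated Hermite polynomials as perturbations.

Set $s=\min\{1,\sigma^2\}$, $\rho=\sqrt{s/(1+s)}$, $G_0=N(0,sI_d)$ and
$f_0=f_{G_0}$. Let $X=\Theta+Z$, where $\Theta\sim G_0$ and
$Z\sim N(0,I_d)$ are independent. The operator
$Tw(x)=\E[w(\Theta)\mid X=x]$ is a contraction from $L^2(G_0)$ to
$L^2(f_0)$. For a multi-index $j$, let $h_j$ be the product Hermite
polynomial of degree $|j|=j_1+\cdots+j_d$, normalized so that the $h_j(Z)$
are orthonormal. Mehler's formula and hypercontractivity
\citep[Chapters~4 and~5]{Janson1997} state that
\[
 \E\bigl[h_j(\Theta/\sqrt s)\mid X\bigr]
 =\rho^{|j|}h_j\bigl(X/\sqrt{1+s}\bigr),
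 \qquad
 \E h_j(Z)^4\leq9^{|j|}.
\]

For large $n$, put
\[
 \Lambda=(3/\rho^2)^{2d},\qquad
 k=\left\lfloor\frac{\log n}{4\log\Lambda}\right\rfloor,\qquad
 J=\{2,4,\ldots,2k\}^d,\qquad M=2k^d\Lambda^k.
\]
For $j\in J$, let $u_j(\theta)=\rho^{-|j|}h_j(\theta/\sqrt s)$. These
functions are even and have mean zero under $G_0$. The functions $Tu_j$
are orthonormal in $L^2(f_0)$, and $\|u_j^2\|_{L^2(G_0)}\leq\Lambda^k$.

Let $w_j$ be $u_j1_{\{|u_j|\leq M\}}$ minus its mean under $G_0$. Then
$w_j$ is even and $|w_j|\leq2M$. The difference $u_j-w_j$ is
$u_j1_{\{|u_j|>M\}}$ minus its mean, so
\[
 \|u_j-w_j\|_{L^2(G_0)}\leq\frac{\|u_j^2\|_{L^2(G_0)}}{M}\leq\frac1{2|J|}.
\]
Since $T$ is a contraction, the triangle inequality gives
\begin{equation}\label{eq:riesz}
 \tfrac12\norm{c}_2
 \leq\Bigl\|\sum_{j\in J}c_jTw_j\Bigr\|_{L^2(f_0)}
 \leq\tfrac32\norm{c}_2,\qquad c\in\R^J.
\end{equation}

Set $\eta=1/(3\sqrt n)$. For $\alpha\in\{0,1\}^J$, define
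$dG_\alpha=(1+\eta\sum_j\alpha_jw_j)\,dG_0$. Since
$\Lambda^k\leq n^{1/4}$, we have
$|\eta\sum_j\alpha_jw_j|\leq4\eta k^{2d}\Lambda^k\leq1/2$ for large $n$.
Then $G_\alpha$ is a symmetric probability measure with
$G_\alpha\leq\frac32G_0$. It has mean zero, and the bound
$\Pp(|Z_1|>z)\leq e^{-z^2/2}$ gives
\[
 G_\alpha\{|\langle u,\theta\rangle|>t\}
 \leq\tfrac32e^{-t^2/(2s)}\leq2e^{-t^2/(2\sigma^2)}
\]
for every unit vector $u$. So $G_\alpha$ lies in both classes of
Corollary~\ref{cor:minimax}.

The mixture density of $G_\alpha$ is
$f_\alpha=f_0\,(1+\eta\sum_j\alpha_jTw_j)$, which lies between $f_0/2$ and
$3f_0/2$. Hence $2f_0\leq(\sqrt{f_\alpha}+\sqrt{f_\beta})^2\leq6f_0$.
Writing $D$ for Hamming distance, we deduce from \eqref{eq:riesz} that
\begin{equation}\label{eq:separation}
 \frac{D(\alpha,\beta)}{216n}
 \leq H^2(f_\alpha,f_\beta)
 \leq\frac{D(\alpha,\beta)}{8n}.
\end{equation}
If $D(\alpha,\beta)=1$, the total variation distance between
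$f_\alpha^{\otimes n}$ and $f_\beta^{\otimes n}$ is thus at most
$\sqrt n\,H(f_\alpha,f_\beta)\leq1/2$. Assouad's lemma
\citep[Theorem~2.12]{Tsybakov2009} states that if these distances are all
at most $\tau<1$, then every estimator $\widehat\alpha$ has
$\max_\alpha\E_\alpha D(\widehat\alpha,\alpha)\geq|J|(1-\tau)/2$.

Given a density estimator $\widetilde f_n$, let $\widehat\alpha$ be the
first minimizer of $\beta\mapsto H(\widetilde f_n,f_\beta)$ in
lexicographic order. Then
$H(f_{\widehat\alpha},f_\alpha)\leq2H(\widetilde f_n,f_\alpha)$, and
\eqref{eq:separation} gives
\[
 \max_\alpha\E_\alpha H^2(\widetilde f_n,f_\alpha)
 \geq\frac1{864n}\cdot\frac{|J|}4=\frac{k^d}{3456n}.
\]
As $k\geq(\log n)/(8\log\Lambda)$ for large $n$, the lower bound follows.
For every $\sigma\geq1$ we have $\Lambda=6^{2d}$, which gives the last
assertion of the corollary.\qed

\end{document}
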